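\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\half}{\tfrac12}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1:}}

\begin{document}

\title{Physical universality for quantum spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
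\noindent
A lattice Hamiltonian is \emph{physically universal} if its own time evolution approximates any prescribed unitary on any finite region, once the rest of the lattice has been prepared in a suitable classical configuration. Janzing asked in 2010 whether a translation-invariant Hamiltonian of finite range can have this property. We construct one on the one-dimensional lattice, for spin $1/2$ and for every higher spin. The initial state of the region is arbitrary, the result is present at a definite time, and no measurement is made. The program launches a single particle whose scattering carries out the operation. As a consequence, every quantum channel on finitely many spins can be implemented, to any accuracy, by one fixed interaction.
\end{abstract}

\section{Introduction}

The theory of quantum control usually leaves the controller out of the model: somebody switches the terms of a Hamiltonian on and off. Feynman \cite{Fey} showed that a computation can be run by a time-independent Hamiltonian, and this was later achieved with translation-invariant chains whose program is stored in the initial state \cite{NW,VC}. These models act only on designated data registers, and the result has to be found by a measurement. Autonomous clocks \cite{WSO} can apply a unitary at a definite time, but through an interaction adapted to that unitary.

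Janzing \cite{Jan} proposed a stronger requirement, called \emph{physical universality}: with one fixed dynamics, every transformation of every finite region must be obtainable by initializing the complement of the region and waiting. There is then no distinction between hardware and data, since the region may contain running machines of its own. He asked whether a cellular automaton or a Hamiltonian of this kind exists; see \cite{JW} for the thermodynamic motivation. In discrete time, Schaeffer found a classical automaton in two dimensions \cite{Sch1} and a quantum automaton \cite{Sch2}, and Salo and T\"orm\"a found a classical automaton in one dimension \cite{ST}. These constructions use particles that travel on exact lines, so that collisions can be scheduled to the time step. Under a Hamiltonian of finite range, wave packets spread and energy is conserved. On a chain there is the further difficulty that nothing can be routed around what the region emits. We know of no published answer to the Hamiltonian question.

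Here we answer it affirmatively, in one dimension and with as few as two states per site. The precise statement is theorem~\ref{main}. The Hamiltonian is explicit, but we obtain no useful bound on the time or on the size of the program.

Several known ideas enter the proof: Feynman's clock \cite{Fey}, confinement in the East model \cite{CDG}, the propagation of control from the end of a chain \cite{BBBG}, gates realized by scattering on a graph \cite{Chi}, the use of recurrence to reverse a flow \cite{JS}, and reference states for conservation laws \cite{AS,Ab}. The main new step is proposition~\ref{span}. It shows that a machine which is far slower than the spins it controls nevertheless generates the same linear space of amplitudes as an instantaneous one.

Section~\ref{programs} defines physical universality and section~\ref{model} presents the model. The scattering problem is solved at finitely many energies in section~\ref{fixed}. In section~\ref{time} we pass to the time evolution and remove the conservation laws. We close with some open questions.

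\section{Programs}\label{programs}

Fix $q\ge2$. A \emph{configuration} on $X\subset\ZZ$ is a map $X\to\{0,\dots,q-1\}$ of finite support. These configurations form an orthonormal basis of a Hilbert space $\cH_X$. We consider Hamiltonians $\sum_{x\in\ZZ}h_x$, where the $h_x$ are the translates of one Hermitian operator acting on a finite interval. In our examples each configuration lies in a finite-dimensional invariant subspace on which all but finitely many $h_x$ vanish, so the infinite-volume evolution is unambiguous.

\begin{definition}\label{def}
A Hamiltonian $H$ is \emph{physically universal} if, for every finite $R\subset\ZZ$, every unitary $V$ on $\cH_R$ and every $\varepsilon>0$, there are a configuration $\beta$ on $\ZZ\setminus R$, a time $t>0$ and a unit vector $\chi\in\cH_{\ZZ\setminus R}$ such that
\[
\|e^{-itH}(\psi\otimes\beta)-V\psi\otimes\chi\|\le\varepsilon\|\psi\|\qquad\text{for all }\psi\in\cH_R .
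\]
\end{definition}

\begin{remark}\label{channels}
The channel induced on $R$ is then within $2\varepsilon$ of conjugation by $V$ in diamond norm. An arbitrary channel is obtained by applying the definition to a unitary dilation, with the additional sites set to $0$. Note that the program $\beta$ is classical: it is a product of basis states.
\end{remark}

\section{The model}\label{model}

We first define a Hamiltonian $H$ which conserves the \emph{charge} $Q$, the sum of all digits. The universal Hamiltonian will be obtained from it by a local change of basis in section~\ref{arbitrary}.

\subsection{Cells}

There are nine \emph{gate names}: $1,\half,i,A,A^*,B,B^*$, \emph{fork} and \emph{join}. A \emph{cell} consists of the following data.
\begin{enumerate}
\item A \emph{type}: plain, start, end, wall, $5$ or $6$.
\item Either no head, or a \emph{head} $(\to,c)$ or $(\leftarrow,c)$ with \emph{mode} $c\in\{0,1,2,3\}$.
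\item A \emph{flag} bit.
\item A \emph{card}, made of a long instruction, a short instruction and a \emph{fuel} bit. A long instruction is a gate name with one of the tags none, switch, call, stop, zone. A short instruction is a gate name with one of the tags none, home, toggle.
\end{enumerate}
Number the possible data, fuel excepted, by $j=1,\dots,j_0$, and put $m=j_0+6$. The cell with number $j$ and fuel $f$ is written on $m$ consecutive sites as
\[
110\;\,0^{j-1}1\,0^{j_0-j}\;\,0f0 .
\]
It has charge $3+f$. The \emph{code words} are the cells and the dummy word $\star=11\,0^{m-2}$, of charge $2$. A code word begins with $11$, contains $11$ nowhere else and ends with $0$. Hence \emph{two occurrences of code words never overlap}.

List all $q^m$ words of length $m$ in order of increasing charge. The shift which sends each word to the next, and the last one to the zero vector, is a sum $A+B$, where $A$ conserves the charge and $B$ raises it by one. The shift and its adjoint generate the full matrix algebra, and therefore so do $A,A^*,B,B^*$.

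\subsection{Rules}

A cell is a \emph{stop for mode} $0$ if its type is start, for mode $1$ if its type is end, and for modes $2$ and $3$ if its long tag is stop. Each cell defines a permutation $\pi$ of the modes. It is $(0\,1)$ if the long tag is switch, $(1\,2)$ if the tags are call and home, $(2\,3)$ if they are call and toggle, and the identity otherwise.

Let $F$ be the operator on two adjacent blocks of $m$ sites given by the sum of the following three rules. A rule gives zero when its conditions fail.
\begin{enumerate}
\item Suppose the left block is a non-wall cell with head $(\to,c)$, and the right block is a headless cell which is not a stop for $c$. Then the head moves to the right. If $c=1$, the two cards are exchanged. If $c\in\{2,3\}$, the two short instructions are exchanged. If $c=3$ and the left long tag is zone, the two fuel bits are exchanged as well.
\item Suppose the left block is a headless non-wall cell, and the right block is a cell with head $(\leftarrow,c)$. Then the head moves to the left. It turns into $(\to,c)$ if $c\ne0$ and the left cell is a stop for $c$.
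\item Suppose the left block is a wall with head $(\to,c)$; the right block is arbitrary. Then the head becomes $(\leftarrow,\pi(c))$ and a gate is applied. It is the one named in the wall's long instruction if $c=1$, in its short instruction if $c\in\{2,3\}$, and the identity if $c=0$.
\end{enumerate}
Fork acts on the wall's flag as $(\ket0+\ket1)\bra0$, and join is its adjoint. The other seven gates act as the identity if the flag is $0$. If the flag is $1$, they apply the number or operator of the same name to the right block. In that case $B$ is accompanied by $\ket0\bra1$ on the wall's fuel bit, and $B^*$ by $\ket1\bra0$.

Let $v$ be the diagonal operator equal to $5$ or $6$ if the left block is a cell of that type with head $(\to,0)$, and to $0$ otherwise. We put
\[
h=F+F^*+v,\qquad H=\sum_{x\in\ZZ}h_x,\qquad H_+=\sum_{x\ge1}h_x,
\]
where $h_x$ acts on $[x,x+2m-1]$. The operator $H_+$ acts on $\cH_+=\cH_{[1,\infty)}$. On this space $A$ and $B$ are understood to act on $[1,m]$.

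The matrix $h$ has algebraic entries and commutes with $Q$. Moreover, \emph{it connects only words whose left block is a cell}.

\subsection{State space}

A \emph{move} on $[1,\infty)$ is a change of digits confined to an interval $(x,x+2m]$, where either $x\le0$ or the digit at $x$ is non-zero. We call $x$ the anchor. The reverse of a move is a move. Since cells begin with $1$, each non-zero matrix element of $H_+$ is a move, and so is each non-zero matrix element of $A$ or $B$. The next lemma follows the argument for the East model in \cite{CDG}.

\begin{lemma}\label{confine}
From a given configuration, only finitely many configurations can be reached by moves while keeping the charge at most $\kappa$.
\end{lemma}

\begin{proof}
Moves remain moves if we discard an initial interval of sites and renumber the rest. So we may start from the zero configuration. Let $\rho_\kappa$ be the supremum of the sites that can be made non-zero when at most $\kappa$ sites are non-zero at any time, with $\rho_0=0$.

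Take a reachable non-zero configuration, let $x$ be its first non-zero site, and follow its history backwards until site $x$ first changes. Meanwhile the sites to the left of $x$ start from zero and perform moves with at most $\kappa-1$ of them non-zero. The move which changes $x$ has its anchor in $[x-2m,x)$, so $x\le\rho_{\kappa-1}+2m$. Thus at most $\kappa-1$ sites beyond $\rho_{\kappa-1}+2m$ are non-zero at any time, and $\rho_\kappa\le2\rho_{\kappa-1}+2m$.
\end{proof}

On the whole line, $H$ changes nothing to the left of the first non-zero digit. It follows that $H$ and $H_+$ are direct sums of finite matrices. In particular their eigenvalues are algebraic numbers.

\subsection{The strategy}

We put the region $R$ in $[1,\infty)$ and a machine in $(-\infty,0]$, ending in a wall. The spins on the right keep evolving under $H_+$, and we never solve that dynamics. The proof rests on three facts.
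\begin{enumerate}
\item The states of the machine form a line with loops attached. At finitely many transcendental energies, the loops can be chosen so that a particle crossing them is hardly reflected and applies a prescribed unitary commuting with $H_+$ and $Q$.
\item Although it starts in a basis state, the particle can be emitted with its energy concentrated near finitely many transcendental values.
\item A conserving unitary, acting on $R$ together with a reference state, can imitate any unitary on $R$. After a change of basis, this reference state is a configuration.
\end{enumerate}

\section{Fixed-energy analysis}\label{fixed}

\subsection{Runs of the machine}\label{runs}

A \emph{machine} is a finite row of adjacent cells, numbered $\dots,-1,0$, with zeros to its left. Cell $0$ occupies the sites $(-m,0]$ and is the only wall. Cell $-L+1$ is the only cell of type end. Further left is the only start cell, which carries the only head, $(\to,0)$. The remaining cells are plain or of type $5$ or $6$, and all flags are $0$. The last $L$ cards form the \emph{deck}. The card in the wall has long gate $1$ and is the only one tagged switch.

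Ignore flags, fuel and gates for the moment, and apply the rules. The head runs to the wall and enters mode $1$. It then makes \emph{long trips} to the end cell and back, each comprising $2L-1$ states. A long trip carries the leftmost card of the deck to the wall, shifts the other cards to the left, and is followed by the long gate of the card brought. The cards are thus executed in order. When the switch card returns, the head enters mode $0$ and runs to the left end of the row.

A \emph{subroutine} consists of $N$ consecutive cards with long gates $1$. The first has long tag stop. The last has tags call and home, and no other has the tag home. The $r-1$ cards before the last have long tag zone, where $1\le r<N$. All long tags not specified so far are none. When the last card of a subroutine reaches the wall, the head makes $N$ \emph{short trips} of $2N-1$ states each. These execute the short gates of the subroutine in order. If the number of toggles is even, mode $1$ then resumes. The toggles let us choose mode $2$ or $3$ freely for each short trip but the first and the last. A trip in mode $3$ permutes the last $r$ fuel bits cyclically.

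Each state of this run has a unique predecessor, except the first, which has none. Indeed, a head $(\to,c)$ comes from rule 1 if it is not on a stop for $c$, and can only come from rule 2 if it is. A head $(\leftarrow,c)$ comes from rule 3 on the wall and from rule 2 elsewhere. In particular the states of the run are distinct.

\begin{definition}
Fix $r\ge1$. A \emph{core} is a sequence of gates $C_1,\dots,C_p\in\{1,\half,A,A^*,B,B^*\}$, $p\ge1$, in which $B$ and $B^*$ occur equally often and at most $r$ times each, together with lengths $n_0,n_p\ge1$ and $n_1,\dots,n_{p-1}\ge0$. It is \emph{executable} if all lengths equal $2N-1$ for some $N>\max(p,r)$, and every $B$ or $B^*$ is immediately preceded by $r$ gates equal to $1$.
\end{definition}

We view a core as a path made of segments with $n_0,\dots,n_p$ vertices. The edges inside a segment carry the operator $1$, and the edge entering segment $j$ carries $C_j$. Gates separated by empty segments are multiplied, later ones on the left, and placed on one edge. An edge from a vertex $s$ to a vertex $s'$ which carries $C$ stands for the \emph{hopping term} $\ket{s'}\bra s\otimes C+\ket s\bra{s'}\otimes C^*$.

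An executable core is realized by the first $p+1$ short trips of a subroutine whose short gates are $C_1,\dots,C_p,1,\dots,1$. To supply the fuel, pair each $B$ with a $B^*$ and give each pair its own fuel bit among the last $r$. Set this bit to $1$ if $B$ comes first and to $0$ otherwise. The preceding identity gates leave enough trips to rotate the bit to the wall when it is needed. Each bit is flipped twice or not at all, so \emph{the final fuel does not depend on the flag}.

We use decks in which forks and joins alternate, beginning with a fork and ending with a join. All other long gates are $1$, $\half$ or $i$, and all subroutines are of the kind just described. Since code words do not overlap, the only term coupling the machine to $\cH_+$ is rule 3 with its adjoint. We have therefore shown the following.

\begin{lemma}\label{graph}
The configurations visited by such a machine are the vertices of a graph, and they span with $\cH_+$ an invariant subspace. On it, $H$ is the sum of $H_+$, the potential $v$ and the hopping terms of the graph. The vertices with flag $0$ form a \emph{main line} $s=1,2,\dots$, all of whose edges carry $1$. Between a fork and the next join, the vertices with flag $1$ form a parallel path of the same length, called a \emph{loop}, whose edges carry the gates executed.
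\end{lemma}

\begin{remark}\label{freedom}
Without changing the deck, we can prescribe a finite initial sequence of potentials $v_1=0$, $v_s\in\{0,5,6\}$, the others being zero. By adding plain cells to the right and to the left of the start cell, we can make the main line as long as we wish before the first loop, and then as long as we wish after the last one.
\end{remark}

\subsection{Access to the spins}\label{access}

The following argument is of the type used in \cite{BBBG}.

\begin{lemma}\label{poly}
Every operator acting on finitely many sites of $[1,\infty)$ is a non-commutative polynomial in $H_+-z$, $A$, $A^*$, $B$, $B^*$. The polynomial can be chosen independently of the number $z$.
\end{lemma}

\begin{proof}
This holds on $[1,m]$. Assume it on $[1,x]$, with $x\ge m$, and let $C\in\{A,A^*,B,B^*\}$. Let $u$ be a wall with head $(\to,1)$, flag $1$, long gate $C$ and the fuel required by $C$. Let $u'\ne u$ be the cell it becomes under rule 3. Place these words on $(x-m,x]$ and consider
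\[
\sum_w\ket w\bra{u'}\,(H_+-z)\,\ket u\bra w ,
\]
where $w$ runs over all words on this block. The scalar $z$ and the terms $h_y$ with $y>x$ contribute zero. The terms with $y\le x-2m+1$ contribute an operator on $[1,x]$. For the remaining $y$, the left block of $h_y$ overlaps $u$, so only $y=x-m+1$ contributes. Its contribution is $C$ acting on $(x,x+m]$. This proves the claim on $[1,x+m]$.
\end{proof}

Until the end of section~\ref{conserving}, we fix a finite-dimensional space $\cB_0\subset\cH_+$, spanned by configurations and invariant under $H_+$, and a unitary $U$ on $\cB_0$ commuting with $H_+$ and $Q$. Write $U=e^{-iK}$, with $K$ Hermitian and commuting with both. Choose an interval $[1,x]$ supporting $\cB_0$. Extend $K$ by zero to $\cH_{[1,x]}$ and tensor it with the identity on the other sites.

Express $K$ as in lemma~\ref{poly}. Since $K$ commutes with $Q$, we may keep only the \emph{balanced} monomials, those with as many letters $B$ as $B^*$. From now on, $r\ge1$ is a bound on the number of letters $B$ in these monomials.

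Let $\kappa_0$ be the largest charge in $\cB_0$. Let $\cB$ be spanned by the configurations reachable from $\cB_0$ by moves with charge at most $\kappa_0+r$. This space is finite-dimensional by lemma~\ref{confine}, and invariant under $H_+,A,A^*,B^*$. We replace $\cH_+$ by $\cB$, and $B$ by its compression to $\cB$. This does not affect the monomials of $K$ on vectors of charge at most $\kappa_0$. Nor does it affect the evolution in lemma~\ref{graph} of a state started in $\cB_0$, because the net charge injected along a loop never exceeds $r$.

\subsection{Amplitudes of cores}

Let $Z$ be a finite set of real transcendental numbers. To treat these energies simultaneously, put
\[
\cK=\bigoplus_{z\in Z}\cB,\qquad Y=\bigoplus_{z\in Z}(z-H_+),
\]
and let the gates act in the same way on each summand. The eigenvalues $y$ of $Y$ are transcendental. We call $y$ \emph{open} if $|y|<2$ and \emph{closed} if $|y|>2$. Let $P$ be the projection onto the sum $\cO$ of the open eigenspaces. Define $\xi(y)$ by $\xi+\xi^{-1}=y$, with
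\[
\xi=e^{-ik},\ \ 0<k<\pi\quad(y\text{ open}),\qquad\quad 0<|\xi|<1\quad(y\text{ closed}).
\]
We also write $\xi$ and $k$ for the corresponding functions of $Y$, and put $\Sigma=(1-P)\xi$, which is Hermitian.

For a core with $n$ vertices and hopping operator $J$, define
\[
G=\bigl(Y-J-(\ket1\bra1+\ket n\bra n)\otimes\Sigma\bigr)^{-1},\qquad M=P\xi^{-n-1}G_{n1}P .
\]
We call $M$ the \emph{amplitude} of the core. The term $\Sigma$ will account for long stretches attached to its two ends.

The inverse exists. Indeed, on the summand $z$ the determinant is a polynomial, with algebraic coefficients, in $z$ and the closed values $\xi(z-E)$, where $E$ runs over eigenvalues of $H_+$. Continue it analytically into the upper half plane. It is not identically zero, since $\xi\to0$ as $z\to i\infty$. A non-zero function which is algebraic over $\overline{\mathbb Q}(z)$ has only algebraic zeros.

\begin{proposition}\label{span}
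Let $\cM$ be the complex span of the amplitudes of the executable cores. Then $\cM$ contains the amplitude of every core. It also contains $\vartheta(Y)PwP$ for every function $\vartheta$ and every balanced word $w$ in $Y,A,A^*,B,B^*$ with at most $r$ letters $B$.
\end{proposition}

\begin{proof}
We first remove the waiting times, by continuing the amplitude in the lengths.

\step1 Fix the gates of a core. On segment $j$, write a solution of the free equation as $\varphi^j_s=\xi^sa_j+\xi^{-s}b_j$ for $0\le s\le n_j+1$, with $a_j,b_j\in\cK$. The equation $G^{-1}\varphi=\ket1\otimes u$ is equivalent to the square linear system
\begin{gather*}
\varphi^0_0=\Sigma\varphi^0_1+u,\qquad \varphi^p_{n_p+1}=\Sigma\varphi^p_{n_p},\\
\varphi^j_0=C_j\varphi^{j-1}_{n_{j-1}},\qquad \varphi^{j-1}_{n_{j-1}+1}=C_j^*\varphi^j_1\qquad(1\le j\le p).
\end{gather*}
This includes the case $n_j=0$, where the conditions multiply $C_j$ and $C_{j+1}$. The determinant of the system is thus non-zero for all allowed lengths.

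Add $2\nu$ to every length and call the resulting amplitude $M(\nu)$. Let $\ell$ be a linear functional. By Cramer's rule, the product of $\ell(M(\nu))$ and the determinant is a finite sum $\sum_j c_j\zeta_j^{\,\nu}$ with distinct $\zeta_j\ne0$. If such a sum vanishes for all large $\nu$, then all $c_j$ vanish, by Vandermonde's determinant. Applying this to the functionals which annihilate $\cM$, we get
\begin{equation}\label{continue}
M(\nu)\in\cM\ \text{ for all large }\nu\quad\Longrightarrow\quad M(0)\in\cM .
\end{equation}

\step2 Consider a core with all lengths $1$, in which every $B$ or $B^*$ is preceded by $r$ identity gates. Adding a large $2\nu$ to its lengths makes it executable, so its amplitude is in $\cM$ by \eqref{continue}. Now take any core and add a large $2\nu$ to its lengths. Regarding each edge inside a segment as an identity gate, we obtain a core of the kind just treated. A second use of \eqref{continue} proves the first assertion.

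\step3 Thanks to empty segments, an edge may now carry any gate times any power of $\half$. Form a path from blocks $0,\dots,l$. The first and last blocks are single vertices. Each other block is a single vertex, or a pair joined by an edge $\tau\in\{1,\frac12,\frac14,\dots\}$. Join successive blocks by edges $2^{-j}C_1,\dots,2^{-j}C_l$. As $j\to\infty$, the Neumann series gives
\[
2^{jl}G_{n1}\longrightarrow(Y-\Sigma)^{-1}C_l\Phi_{l-1}\cdots\Phi_1C_1(Y-\Sigma)^{-1},
\]
where $\Phi=Y^{-1}$ for a single vertex and $\Phi=\tau(Y^2-\tau^2)^{-1}$ for a pair. On a finite set, the functions $\tau/(y^2-\tau^2)$ span all functions of $y^2$, by Cauchy's determinant. After taking linear combinations we may therefore put $\Phi=1$ for each pair.

The space $\cM$ is closed. It thus contains $\xi^{-n-1}Y^{-1}PwPY^{-1}$, with some $n$, for every balanced word $w$ in $Y^{-1},A,A^*,B,B^*$ with at most $r$ letters $B$. Inserting a pair and an identity gate raises $n$ by $2$ without changing $w$. Since $\xi^{-2}=e^{2ik}$ separates the open eigenvalues, the factor on the left can be replaced by any function of $Y$. Finally, $Y$ is a polynomial in $Y^{-1}$. So $w$ may contain the letter $Y$, and replacing $w$ by $wY$ removes the factor on the right.
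\end{proof}

\subsection{Transfer matrices}

Consider the loops of a deck attached to a main line $\ZZ$ without potential. An isolated loop has algebraic eigenvalues, so its vertices can be eliminated from the eigenvalue equation at the energies $Z$. One obtains
\begin{equation}\label{stationary}
Y\varphi_s-\varphi_{s+1}-\varphi_{s-1}=(\cV\varphi)_s,\qquad\varphi_s\in\cK .
\end{equation}
Here $\cV$ is supported on the junctions, the vertices where loops are attached. On the two junctions of a loop, it is the $2\times2$ matrix of the corner entries of the resolvent $(Y-J_{\rm loop})^{-1}$.

For any finitely supported $\cV$, the bounded solutions of \eqref{stationary} are the solutions of
\[
\varphi_s=\xi^sa+\xi^{-s}b+\sum_{s'}\Delta(s-s')(\cV\varphi)_{s'},\qquad
\Delta(s)=\frac{\xi^{|s|}-P\xi^{-s}}{\xi^{-1}-\xi},
\]
with $a,b\in\cO$. Note that $P\Delta(s)=0$ for $s\le0$. We call $\cV$ \emph{regular} if $1-\Delta\cV$ is invertible on the support of $\cV$. Then $(a,b)$ determines $\varphi$. To the right of the support, $P\varphi_s=\xi^sa'+\xi^{-s}b'$, where
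\begin{equation}\label{ab}
a'=a+\frac1{2i\sin k}\sum_s\xi^{-s}P(\cV\varphi)_s,\qquad
b'=b-\frac1{2i\sin k}\sum_s\xi^{s}P(\cV\varphi)_s .
\end{equation}
The \emph{transfer matrix} is $T:(a,b)\mapsto(a',b')$, and we write $a'=T_{++}a+T_{+-}b$. The wave $\xi^s$ moves to the right, with velocity $2\sin k$. Put $\cO_0=P(\bigoplus_{z}\cB_0)$, on which $U$ acts summand by summand.

\begin{proposition}\label{transfer}
For every $\delta>0$ there is a deck for which $\cV$ is regular and
\begin{equation}\label{good}
\|(T_{++}-U)|_{\cO_0}\|<\delta,\qquad\|T_{+-}\|<\delta .
\end{equation}
\end{proposition}

\begin{proof}
An \emph{ideal loop} is a translate of the potential on the two sites $0$ and $n+1$ given by
\[
\eta\begin{pmatrix}PG_{11}P&\bar\omega PG_{1n}P\\ \omega PG_{n1}P&PG_{nn}P\end{pmatrix}.
\]
Here $G$ belongs to an executable core with $n$ vertices, $\omega\in\{\pm1,\pm i\}$, and $\eta=4^{-j}$ is small enough for regularity. A finite sum of ideal loops on disjoint intervals is regular, by triangularity. Its transfer matrix is the product of the individual ones. We first achieve \eqref{good} with such a sum.

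\step1 Let $\cS$ be the closure of the set of transfer matrices of these sums. Translation conjugates a transfer matrix by a power of the unitary $\Xi=\mathrm{diag}(\xi,\xi^{-1})$ on $\cO\oplus\cO$. Arbitrarily large powers of $\Xi$ are close to $1$, so $\cS$ is a semigroup. By the Trotter formula,
\[
\mathcal{C}=\{X:\ e^{tX}\in\cS\text{ for all }t\ge0\}
\]
is a closed convex cone. It is invariant under conjugation by $\Xi$.

For a fixed core and a fixed $\omega$ we have $T=1+\eta X+O(\eta^2)$. Since $T^{\lfloor t/\eta\rfloor}\to e^{tX}$, the cone contains $X$. It then contains the Ces\`aro limit $\bar X$ of $\Xi^{-\nu}X\Xi^{\nu}$. The off-diagonal blocks of $\bar X$ vanish, because $0<k+k'<2\pi$. Let $\Pi$ denote the corresponding average over conjugations by $\xi$ on $\cO$. By \eqref{ab},
\[
\bar X_{++}=\frac1{2i\sin k}\,\Pi\bigl(PG_{11}P+PG_{nn}P+\omega M+\bar\omega M^*\bigr).
\]
This block is anti-Hermitian, and in the same way so is $\bar X_{--}$. The flow $e^{t\bar X}$ is therefore recurrent, which gives $-\bar X\in\mathcal{C}$. Hence $\mathcal{C}$ contains the real span of all the $\bar X$.

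Subtract the expressions for $\omega$ and $-\omega$ and take real linear combinations. For every $M\in\cM$ we get a block-diagonal element of $\mathcal{C}$ with upper block $(i\sin k)^{-1}\Pi(M+M^*)$.

Let $K'$ be the polynomial representing $K$, evaluated at $-Y$ and the gates. It conserves the charge and agrees with $K$ up to charge $\kappa_0$, so its Hermitian part $K''$ does too. By proposition~\ref{span} we may take $M=\frac12(\sin k)PK'P$. The upper block is then $-i\Pi(PK''P)$. On $\cO_0$ this equals $-iK$, since $K$ preserves $\cO_0$ and commutes with $Y$ there. Thus $\cS$ contains a block-diagonal matrix with $T_{++}=U$ on $\cO_0$. We fix a finite sum of ideal loops satisfying \eqref{good}.

\step2 We replace each ideal loop by the following instructions: a fork, $j$ long gates $\half$, the subroutine of the core, $j$ long gates $\half$, and a join. Between these items, and between successive loops, we insert identity cards. The phase $\omega$ is produced by changing at most three identity gates before the join into $i$. This only multiplies the off-diagonal corners of the resolvent by $\omega$ and $\bar\omega$.

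A loop now consists of the core and of $2j+2$ stretches of identity edges. Each stretch, and each gap between loops, has length $\nu(2L-1)+\mathrm{const}$, where $\nu$ is any large integer and the constant does not depend on $L$. By recurrence, we can choose the $\nu$ so that each $\xi^{\nu+\mathrm{const}}$ is close on $\cO$ to a prescribed power of $\xi$. We then choose $L$ large with $\xi^{2L-1}$ close to $\xi$ on $\cO$, and fill the end of the deck with identity cards. This gives a sequence of decks along which all these lengths tend to infinity and, on $\cO$,
\begin{enumerate}
\item $\xi^{l}\to1$ for the number $l$ of vertices of each stretch;
\item $\xi^{l}\to\xi^{l_0}$ for the length $l$ of each gap, $l_0$ being the ideal length.
\end{enumerate}

\step3 The resolvent of a stretch with $l$ vertices has diagonal and off-diagonal corners
\[
\frac{\xi^{-l}-\xi^{l}}{\xi^{-l-1}-\xi^{l+1}}\longrightarrow\Sigma,\qquad
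\frac{\xi^{-1}-\xi}{\xi^{-l-1}-\xi^{l+1}}\longrightarrow P .
\]
Join $j+1$ stretches by edges $\half$ and use Schur's formula. All denominators tend to the invertible operator $1-\Sigma^2/4$, and $P\Sigma=0$. Hence the corners tend to $\Sigma$ and $2^{-j}P$. Attaching one such chain to each end of the core, we find in the same way that the potential of the loop tends to that of the ideal loop plus $\Sigma$ at each junction.

Between junctions, $P\Delta$ tends to its ideal value, while $(1-P)\Delta$ tends to zero off the diagonal. Consequently $1-\Delta\cV$ tends to a direct sum of an open and a closed part. The open part is the ideal one, which is invertible. The closed part is $(1-2\xi^2)/(1-\xi^2)$ at each junction, which is invertible because the eigenvalues of $\xi$ are transcendental. So $\cV$ is eventually regular, and by \eqref{ab} its transfer matrix tends to the ideal one.
\end{proof}

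\section{Time-dependent analysis}\label{time}

\subsection{The source}

For a bounded potential $(v_s)_{s\ge1}$, let $J_v$ be the operator $\varphi_{s+1}+\varphi_{s-1}+v_s\varphi_s$ on the half-line, with $\varphi_0=0$. Let $\mu_v$ be the spectral measure of the first vertex $\ket1$.

\begin{lemma}\label{source}
For every $\delta_0>0$ there are a potential with $v_1=0$ and $v_s\in\{0,5,6\}$, and a finite set $\Lambda\subset(-2,2)$ of transcendental numbers, such that $\mu_v(\Lambda)>1-\delta_0$.
\end{lemma}

\begin{proof}
Take $v_s=0$ for $s\le l$ and $v_s\in\{5,6\}$ for $s>l$. The first $2l$ moments of $\mu_v$ are those of the semicircle law on $[-2,2]$. So for large $l$ we have $\mu_v((-2,2))>1-\delta_0$, whatever the tail. Fix such an $l$. On vectors supported in $s>l$ we have $J_v\ge3$. By the min-max principle, the spectrum in $(-2,2)$ is a finite set $\Lambda$ of eigenvalues.

Let $\lambda\in\Lambda$ have eigenvector $\varphi$. For $s>l$ we have $\varphi_s=-\rho_s\varphi_{s-1}$, where $\rho_s$ is the first diagonal entry of the inverse of $J_v-\lambda$ restricted to $[s,\infty)$. This restriction exceeds $1$, so
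\[
0<\rho_s<1,\qquad \rho_s^{-1}+\lambda=v_s-\rho_{s+1}.
\]
Thus $\lambda$ and $\rho_s$ determine $v_s$ and $\rho_{s+1}$. Also $\rho_{l+1}=-\varphi_{l+1}/\varphi_l$ is determined by $\lambda$, through the free recurrence. Each $\lambda$ is therefore an eigenvalue for at most one tail. There are uncountably many tails and only countably many algebraic numbers.
\end{proof}

\subsection{Conserving unitaries}\label{conserving}

\begin{proposition}\label{implement}
Let $\cB_0$ and $U$ be as in section~\ref{access}, and let $\varepsilon>0$. There are a machine $\beta_-$, a time $t>0$ and a unit vector $\chi_-$ in the span of the configurations visited by the machine, such that
\[
\|e^{-itH}(\beta_-\otimes\psi)-\chi_-\otimes U\psi\|\le\varepsilon\|\psi\|\qquad\text{for all }\psi\in\cB_0 .
\]
\end{proposition}

\begin{proof}
We work on the graph of lemma~\ref{graph}, at first with a main line that is infinite to the right.

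\step1 Let $0<\delta_0<1$ and take $\Lambda$ from lemma~\ref{source}. Choose $\sigma>0$ with $\sin k>\sigma$ on $\Lambda$, and put $\delta=\delta_0\sqrt\sigma/3$. Apply proposition~\ref{transfer} to the set $Z$ of all $\lambda+E$, with $\lambda\in\Lambda$ and $E$ an eigenvalue of $H_+$ on $\cB_0$. These numbers are transcendental. The deck is now fixed.

Its transfer matrix is a direct sum over $z$, and each summand depends analytically on the energy near $z$. So there is an open neighbourhood $I$ of $\Lambda$, on which $\sin k>\sigma$, such that regularity and \eqref{good} hold at each energy $\lambda+E$ with $\lambda\in I$. We take $I$ so small that no eigenvalue of $\lambda+E-H_+$ on $\cB$ equals $\pm2$ for $\lambda\in I$.

Set the potential of lemma~\ref{source} to zero beyond a distant site. The spectral measures converge weakly as this site goes to infinity. We thus obtain a potential $v$ of finite support with $\mu_v(I)>1-\delta_0$.

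Let $u(y,s)$ solve $J_vu=yu$ with $u(y,1)=1$. Beyond the support of $v$ it equals $\alpha(y)\xi^s+\alpha'(y)\xi^{-s}$. We recall two standard facts about finitely supported potentials (see \cite{Tes}). On $(-2,2)$ one has $\alpha'=\bar\alpha\ne0$, and $\mu_v$ is absolutely continuous with density
\begin{equation}\label{density}
\varrho=(4\pi|\alpha|^2\sin k)^{-1}.
\end{equation}
For $|y|>2$, the coefficient $\alpha'$ vanishes only at the finitely many eigenvalues of $J_v$.

Choose $\theta\in C_c^\infty(I)$ with $0\le\theta\le1$ and $\int\theta\,d\mu_v>1-\delta_0$. We require its support to avoid the finitely many $\lambda$ for which some $\lambda+E-E'$ is an eigenvalue of $J_v$, where $E,E'$ are eigenvalues of $H_+$ on $\cB$.

\step2 Place the first junction at a large distance $D$ along the main line. This translation preserves \eqref{good}, since $U$ commutes with $\xi$. Let $\psi\in\cB_0$ be a unit eigenvector of $H_+$ with eigenvalue $E$, and let $\lambda\in\operatorname{supp}\theta$. We construct a bounded solution of $H\Psi_\lambda=(\lambda+E)\Psi_\lambda$ whose open part, for $s\le D$, is $u(\lambda,s)\psi$.

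On the full line, a bounded solution with prescribed open part on the left is found from a finite square linear system, which is invertible by regularity. In that system each closed component obeys $\varphi_{D-1}=\xi(y)\varphi_D$. On the half-line it must instead be a multiple of $u(y,\cdot)$. This replaces $\xi(y)$ by $u(y,D-1)/u(y,D)$, which tends to $\xi(y)$ as $D\to\infty$, uniformly on $\operatorname{supp}\theta$. Hence $\Psi_\lambda$ exists for large $D$ and is smooth in $\lambda$. Its right-moving coefficient beyond the loops satisfies
\begin{equation}\label{out}
\|a'(\lambda)-\alpha(\lambda)U\psi\|\le3\delta|\alpha(\lambda)| .
\end{equation}
Fix such a $D$ for all $\psi$ in an orthonormal eigenbasis of $\cB_0$.

\step3 Define
\[
\Psi(t)=\int\theta\varrho\,e^{-i(\lambda+E)t}\,\Psi_\lambda\,d\lambda,\qquad
\chi_t=\int\theta\varrho\,e^{-i\lambda t}\,u(\lambda,\cdot)\,d\lambda=e^{-itJ_v}\theta(J_v)\ket1 .
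\]
Integration by parts shows that $\Psi(t)$ is square summable, and $\Psi(t)=e^{-itH}\Psi(0)$.

Let $t\to+\infty$. The part of $\Psi(t)$ on a fixed finite set of vertices, and its exponentially decaying closed part, tend to zero by the Riemann--Lebesgue lemma. By non-stationary phase, a left-moving packet tends to zero in norm on a right half-line, and a right-moving packet does so on a left half-line. Up to $o(1)$, both $\Psi(t)$ and $\chi_t$ are therefore given by their right-moving waves, extended to all of $\ZZ$. In each open eigenspace, Plancherel's formula reads
\[
\sum_{s\in\ZZ}\Bigl\|\int g(\lambda)e^{-iks}\,d\lambda\Bigr\|^2=4\pi\int\|g\|^2\sin k\,d\lambda\le4\pi\int\|g\|^2\,d\lambda .
\]
Together with \eqref{density} and \eqref{out}, this gives
\[
\limsup_{t\to\infty}\|\Psi(t)-\chi_t\otimes e^{-iEt}U\psi\|\le3\delta/\sqrt\sigma=\delta_0 .
\]
Since $\|\chi_t\|\le1$, conservation of the norm yields $\|\Psi(0)\|\le1+\delta_0$. On the other hand $\langle1\otimes\psi,\Psi(0)\rangle=\int\theta\,d\mu_v>1-\delta_0$. Hence $\|\Psi(0)-\ket1\otimes\psi\|^2\le5\delta_0$.

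The vector $\chi_t$ does not depend on $\psi$. By linearity we obtain, uniformly over all unit vectors $\psi\in\cB_0$,
\[
\limsup_{t\to\infty}\|e^{-itH}(\ket1\otimes\psi)-\chi_t\otimes e^{-itH_+}U\psi\|\le4\sqrt{\delta_0\dim\cB_0}\,.
\]

\step4 The space $\cB_0$ was fixed before $\delta_0$, so the right side is as small as we wish. Choose a large $t$ for which $e^{-itH_+}$ is close to the identity on $\cB_0$. At this fixed time, cutting the main line far enough to the right changes the evolution of the initial states arbitrarily little, because the truncated operators are uniformly bounded and converge strongly. By remark~\ref{freedom}, the finite graph belongs to a machine $\beta_-$. We obtain $\chi_-$ by truncating and normalizing $\chi_t$.
\end{proof}

\subsection{Arbitrary unitaries}\label{arbitrary}

A general unitary changes the energy and the charge of $R$, and the program must supply the corresponding coherence. Configurations have a definite charge, so we change the basis.

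Let $\cF$ consist of the word $\star$ and of all cells with a head, except the start cells with head $(\to,0)$. Let $W_x$ act on $[x,x+m-1]$ as a discrete Fourier transform on the span of $\cF$, and as the identity on all other words. Since code words do not overlap, $(W_x-1)(W_y-1)=0$ for $0<|x-y|<m$. The $W_x$ therefore commute. Their product $W$ applies the Fourier transform to each occurrence of a word of $\cF$ in a configuration. We define
\begin{equation}\label{final}
\widehat H=W^*HW=\sum_{x\in\ZZ}W^*h_xW .
\end{equation}
This Hamiltonian is translation invariant, and each term acts on fewer than $4m$ consecutive sites.

The \emph{spectrum} of a vector is the set of joint eigenvalues $(E,\kappa)$ of $(H,Q)$ occurring in it. Let $\Gamma\subset\mathbb R^2$ be the group generated by the differences of two points in the spectrum of one and the same vector $Wc$, where $c$ runs over all configurations.

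\begin{lemma}\label{group}
Every joint eigenvalue of $(H,Q)$ belongs to $\Gamma$.
\end{lemma}

\begin{proof}
Let $c$ consist of a single word $\star$. Then $Wc$ overlaps $c$ itself and a lone plain cell with head $(\leftarrow,0)$ and fuel $0$. Both are annihilated by $H$, and their charges are $2$ and $3$. Hence $(0,1)\in\Gamma$, which settles the case $E=0$.

We proceed by induction on $\kappa$. Let $\varphi$ be a joint eigenvector with $E\ne0$. Some configuration $c$ occurring in $\varphi$ contains a cell belonging to $\cF$. Otherwise all heads would be heads $(\to,0)$ on start cells. The only part of $h$ acting on those is rule 1, which creates a cell of $\cF$, and we would have $\langle\varphi,H\varphi\rangle=0$.

Consider the configurations obtained from $c$ by replacing its words of $\cF$ by arbitrary words of $\cF$. Their span is invariant under $W$, and all entries of $W$ on it are non-zero. One of them, $c'$, thus satisfies $\langle Wc',\varphi\rangle\ne0$. The vector $Wc'$ also overlaps the configuration in which all these words are $\star$, whose charge is less than $\kappa$. So the spectrum of $Wc'$ contains $(E,\kappa)$ and a point of smaller charge. The latter is in $\Gamma$ by induction.
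\end{proof}

We can now prove the main result. Step 2 below is the reference-state construction of \cite{AS,Ab}, adapted to the states at our disposal.

\begin{theorem}\label{main}
For every $q\ge2$, the translation-invariant finite-range Hamiltonian $\widehat H$ of \eqref{final}, on the chain with $q$ states per site, is physically universal.
\end{theorem}

\begin{proof}
After a translation we may assume $R\subset[1,\infty)$. For $\psi\in\cH_R$ put $\tilde\psi=W(\psi\otimes0)$, where $0$ is the zero configuration outside $R$. Code words begin with $1$, so $\tilde\psi$ is supported in $[1,\infty)$. Let $\cB_R$ be spanned by the configurations connected by $H$ to those occurring in the vectors $\tilde\psi$. It is finite-dimensional. Extend the map $\tilde\psi\mapsto\widetilde{V\psi}$ to a unitary $\widetilde V$ on $\cB_R$, and let $\mathcal{E}$ be the joint spectrum of $(H,Q)$ on $\cB_R$.

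\step1 By lemma~\ref{group}, there are configurations $c_1,\dots,c_l$ such that the differences within the spectra of the $Wc_j$ generate a group containing $\mathcal{E}$. Place $\nu$ copies of each $c_j$ to the right of $R$, and call the resulting configuration $c$. By lemma~\ref{confine}, we can leave such long gaps that the supports of $\cB_R$ and of the evolving copies of $Wc_j$ stay more than $2m$ apart. Then $H$ acts on these pieces as a sum, and $W$ as a product. Let $\cB_1$ be spanned by the configurations connected by $H$ to those occurring in $\zeta=Wc$, and put $\cB_0=\cB_R\otimes\cB_1$.

Write $\zeta=\sum_\gamma\sqrt{p(\gamma)}\,\zeta_\gamma$ with unit joint eigenvectors $\zeta_\gamma$. The law $p$ is that of a sum of independent variables, $\nu$ of which have the spectral law of $Wc_j$, for each $j$. We claim that
\begin{equation}\label{shift}
\sum_\gamma|p(\gamma)-p(\gamma-e)|\longrightarrow0\qquad(\nu\to\infty),\quad\text{for each }e\in\mathcal{E}.
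\end{equation}
By the triangle inequality it suffices to treat the difference $e$ of two atoms of one of these laws. That law contains a fair choice between the two atoms as a mixture component. Condition on which summands come from this component, and on the values of all the others. What remains is a translate of $e$ times a binomial variable, whose number of trials tends to infinity in probability. A shift by one changes the binomial law by $o(1)$ in total variation, which proves \eqref{shift}.

\step2 Let $\mathcal{G}$ be the set of $\gamma$ with $p(\gamma-e)>0$ for all $e\in\mathcal{E}$. By \eqref{shift}, $p(\mathcal{G})\to1$. For $\gamma\in\mathcal{G}$ define an isometry from $\cB_R$ into the joint eigenspace $\gamma$ of $\cB_0$ by
\[
\iota_\gamma\varphi=\sum_{e\in\mathcal{E}}\varphi_e\otimes\zeta_{\gamma-e},
\]
where the $\varphi_e$ are the spectral components of $\varphi$. Let $U$ equal $\iota_\gamma\widetilde V\iota_\gamma^*$ on the range of each $\iota_\gamma$, and the identity on the orthogonal complement of these ranges. Then $U$ is unitary and commutes with $H_+$ and $Q$.

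The map $\iota=\sum_{\gamma\in\mathcal{G}}\sqrt{p(\gamma)}\,\iota_\gamma$ satisfies $U\iota=\iota\widetilde V$. Moreover, by \eqref{shift},
\[
\|\iota\varphi_e-\varphi_e\otimes\zeta\|^2=\|\varphi_e\|^2\sum_\gamma\Bigl(1_{\mathcal{G}}(\gamma)\sqrt{p(\gamma)}-\sqrt{p(\gamma-e)}\Bigr)^2\longrightarrow0 .
\]
For large $\nu$ we thus have $\|U(\varphi\otimes\zeta)-\widetilde V\varphi\otimes\zeta\|\le\frac\varepsilon2\|\varphi\|$ for all $\varphi\in\cB_R$.

\step3 Apply proposition~\ref{implement} to $U$ with accuracy $\varepsilon/2$. This gives
\[
\|e^{-itH}(\beta_-\otimes\tilde\psi\otimes\zeta)-\chi_-\otimes\widetilde{V\psi}\otimes\zeta\|\le\varepsilon\|\psi\| .
\]
Let $\beta$ consist of $\beta_-$ and $c$, with zeros elsewhere. The machine $\beta_-$ contains no word of $\cF$, so $W(\psi\otimes\beta)=\beta_-\otimes\tilde\psi\otimes\zeta$. Every configuration of $\chi_-$ has a cell on $(-m,0]$. Hence no code word straddles the origin, and $W^*$ acts separately on the two half-lines. Applying $W^*$ to the last estimate, we obtain definition~\ref{def} for $\widehat H$, with $\chi=W^*\chi_-\otimes c$.
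\end{proof}

\begin{remark}
Grouping the sites into blocks of length $4m$ turns $\widehat H$ into a physically universal chain with nearest-neighbour interactions. By remark~\ref{channels}, both chains also implement all quantum channels on finite regions, to any accuracy.
\end{remark}

\section{Concluding remarks}

Janzing's question has a positive answer in continuous time, already for a chain of qubits. The region to be controlled may contain any number of machines, well formed or not. They cannot defeat the controller, because their finite charge confines them, while the controller can be given as much fuel as it needs.

The proof uses recurrence at several places, and we have not estimated the resulting times. It remains open whether a chain can be physically universal with time and program size polynomial in the diameter of the region, the circuit size of $V$ and $1/\varepsilon$, in analogy with the automata of \cite{Sch1,ST}. We have also made no effort to reduce the range of the interaction. It would be interesting to decide whether a nearest-neighbour chain of spin $1/2$ can be physically universal.

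\begin{thebibliography}{99}

\bibitem{Fey} R.~P.~Feynman, Quantum mechanical computers, \emph{Found. Phys.} \textbf{16} (1986) 507--531.

\bibitem{NW} D.~Nagaj and P.~Wocjan, Hamiltonian quantum cellular automata in one dimension, \emph{Phys. Rev. A} \textbf{78} (2008) 032311.

\bibitem{VC} K.~G.~H.~Vollbrecht and J.~I.~Cirac, Quantum simulators, continuous-time automata, and translationally invariant systems, \emph{Phys. Rev. Lett.} \textbf{100} (2008) 010501.

\bibitem{WSO} M.~P.~Woods, R.~Silva and J.~Oppenheim, Autonomous quantum machines and finite-sized clocks, \emph{Ann. Henri Poincar\'e} \textbf{20} (2019) 125--218.

\bibitem{Jan} D.~Janzing, Is there a physically universal cellular automaton or Hamiltonian?, arXiv:1009.1720 (2010).

\bibitem{JW} D.~Janzing and P.~Wocjan, Does universal controllability of physical systems prohibit thermodynamic cycles?, arXiv:1701.01591 (2017).

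\bibitem{Sch1} L.~Schaeffer, A physically universal cellular automaton, ECCC Report TR14-084 (2014).

\bibitem{Sch2} L.~Schaeffer, A physically universal quantum cellular automaton, in \emph{AUTOMATA 2015}, Lecture Notes in Comput. Sci. \textbf{9099}, Springer (2015) 46--58.

\bibitem{ST} V.~Salo and I.~T\"orm\"a, A one-dimensional physically universal cellular automaton, arXiv:1501.03988 (2015).

\bibitem{CDG} F.~Chung, P.~Diaconis and R.~Graham, Combinatorics for the East model, \emph{Adv. Appl. Math.} \textbf{27} (2001) 192--206.

\bibitem{BBBG} D.~Burgarth, S.~Bose, C.~Bruder and V.~Giovannetti, Local controllability of quantum networks, \emph{Phys. Rev. A} \textbf{79} (2009) 060305(R).

\bibitem{Chi} A.~M.~Childs, Universal computation by quantum walk, \emph{Phys. Rev. Lett.} \textbf{102} (2009) 180501.

\bibitem{JS} V.~Jurdjevic and H.~J.~Sussmann, Control systems on Lie groups, \emph{J. Differential Equations} \textbf{12} (1972) 313--329.

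\bibitem{AS} Y.~Aharonov and L.~Susskind, Charge superselection rule, \emph{Phys. Rev.} \textbf{155} (1967) 1428--1431.

\bibitem{Ab} J.~\AA berg, Catalytic coherence, \emph{Phys. Rev. Lett.} \textbf{113} (2014) 150402.

\bibitem{Tes} G.~Teschl, \emph{Jacobi Operators and Completely Integrable Nonlinear Lattices}, American Mathematical Society (2000).

\end{thebibliography}

\end{document}
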